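\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The energy-critical INLS]
{An elementary proof of well-posedness for the energy-critical inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lee and Seo on the well-posedness in $H^1$ of
$i\partial_tu+\Delta u=\lambda|x|^{-\alpha}|u|^{\beta}u$ with the critical power $\beta=(4-2\alpha)/(n-2)$.
The proof starts from the dispersive estimate and the classical inequalities of Sobolev and Hardy.
It quotes no Strichartz or smoothing estimate and uses no Lorentz spaces.
It also yields uniqueness in all of $C([0,T];H^1)$.
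\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\left\{
\begin{aligned}
&i\partial_tu+\Delta u=\lambda|x|^{-\alpha}|u|^{\beta}u,\quad (x,t)\in\R^n\times\R,\\
&u(x,0)=u_0\in H^1,
\end{aligned}
\right.
\end{equation}
with $n\ge3$, $0<\alpha<2$, $\beta>0$ and $\lambda=\pm1$.
Solutions are mapped to solutions by $u\mapsto\delta^{(2-\alpha)/\beta}u(\delta x,\delta^2t)$, $\delta>0$.
This map leaves $\|\nabla u_0\|_{L^2}$ unchanged exactly when $\beta=(4-2\alpha)/(n-2)$, which is the \emph{energy-critical} case.

For $\alpha=0$ the critical problem was solved by Cazenave and Weissler \cite{CW}.
For $\alpha>0$ the subcritical theory goes back to Genoud and Stuart \cite{GS} and Guzm\'an \cite{GU}.
In the critical case, the classical Strichartz estimates and Hardy-type inequalities for $u$ cover part of the range of $\alpha$ (\cite{CHL,GM,JAK}).

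The whole range $0<\alpha<\min\{2,n/2\}$ was reached by Lee and Seo \cite{LS}, using the weighted spaces of \cite{KLS}.
They interpolate the Strichartz estimates, including the Keel--Tao endpoint \cite{KT}, with the Kato--Yajima estimate \cite{KY}, and apply the Christ--Kiselev lemma \cite{CK}.
They then bound the nonlinearity by the Caffarelli--Kohn--Nirenberg inequality \cite{CKN}, after solving a system of inequalities for the exponents.
The simplest later approach known to us is that of Aloui and Tayachi \cite{AT}, who also obtained unconditional uniqueness results; it is carried out for the above range by An and Kim \cite{AK} and by Inada \cite{I}.
It rests on the Lorentz-space form of the Keel--Tao theorem, together with the H\"older and Sobolev inequalities in Lorentz spaces.
Campos, Correia and Farah \cite{CCF} gave another proof, based on a generalized Leibniz rule.
For $n=3$ and $3/2\le\alpha<11/6$, a case we do not treat, see \cite{L}.

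Our aim is to prove the theorem of \cite{LS} without any of these tools. As in that paper, let
$$\|f\|_{H^{1,r}(|x|^{-r\gamma})}=\big\||x|^{-\gamma}f\big\|_{L^r}+\big\||x|^{-\gamma}\nabla f\big\|_{L^r},$$
and call $(q,r)$ \emph{$\gamma$-Schr\"odinger admissible} if
\begin{equation}\label{ad}
0<\gamma<1,\quad \frac\gamma2<\frac1q\le\frac12,\quad \frac2q=n\Big(\frac12-\frac1r\Big)+\gamma.
\end{equation}

\begin{thm}\label{thm1}
Let $n\ge3$, $0<\alpha<\min\{2,n/2\}$ and $\beta=(4-2\alpha)/(n-2)$.
For each $u_0\in H^1$ there is $T>0$ such that \eqref{INLS} has exactly one solution $u\in C([0,T];H^1)$. It satisfies
$$u\in L^q([0,T];H^{1,r}(|x|^{-r\gamma}))$$
for all $(q,r,\gamma)$ obeying \eqref{ad}.
\end{thm}

This contains \cite[Theorem 1.1]{LS}, where $\gamma$ is further restricted and uniqueness is asserted in the smaller, weighted class.
The small data result \cite[Theorem 1.2]{LS} follows from the same argument.

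\begin{thm}\label{thm2}
If in Theorem \ref{thm1} the norm $\|\nabla u_0\|_{L^2}$ is small enough, in terms of $n$ and $\alpha$, then the conclusions hold with $[0,\infty)$ in place of $[0,T]$.
Moreover, $\|u(t)-e^{it\Delta}\phi\|_{H^1}\to0$ as $t\to\infty$ for some $\phi\in H^1$.
\end{thm}

Three observations make the proof short.
\begin{enumerate}
\item We give half of the weight $|x|^{-\alpha}$ to the solution space and half to its dual.
The basic nonlinear estimate is then one H\"older inequality at a fixed time, and there are no exponents to search for.
The same estimate serves for existence and for uniqueness.
\item We apply Hardy's argument to $|u|^{\beta+1}$ instead of $u$.
The term in which the gradient falls on $|x|^{-\alpha}$ is then controlled by the term in which it falls on $u$.
The hypothesis $\alpha<n/2$ is used only for the convergence of $\int_1^\infty s^{\alpha-n/2-1}ds$.
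\item The unweighted endpoint Strichartz estimate is never needed.
With a weight, the dispersive bound between any two dyadic annuli is integrable in time, and this gives a direct proof of the weighted endpoint.
\end{enumerate}

The linear estimate in (3), Proposition \ref{pr} below, is not new as a statement.
It also follows from \cite[Theorem 10.1]{KT} and O'Neil's inequality \cite{O}, and a reader who grants those results may skip its proof.
Our proof follows the Keel--Tao pattern of summing dyadic pieces with off-diagonal decay, but the annuli replace their atomic decomposition or bilinear interpolation.
It also splits the time integral into near and far parts; a near-far decomposition is used by Hadama \cite{H} to reprove the Keel--Tao theorem.
Contracting in a metric without derivatives is Kato's idea \cite{K}, and the use of the smallness of the free solution on short intervals comes from \cite{CW}.
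Splitting $u$ into a small part and a bounded part is familiar from uniqueness proofs for $\alpha=0$ (see \cite[Section 4.2]{C}).

Section \ref{sec2} contains the linear and nonlinear estimates, and Section \ref{sec3} the proofs of the theorems.
Two routine facts are checked in the Appendix.
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and the exponents involved, and we put $2^*=2n/(n-2)$.

\section{Weighted estimates}\label{sec2}
For $-1/2\le a\le1$ define $p_a\in[2,\infty]$ by
$$\frac n{p_a}=\frac n2-1+a,$$
so that $p_0=2^*$ and $p_1=2$. For $0\le a\le1$ let $E_a$ and $E_a'$ be the mutually dual spaces with norms
$$\|f\|_{E_a}=\big\||x|^{-a}f\big\|_{L^{p_a}},\qquad \|f\|_{E_a'}=\big\||x|^{a}f\big\|_{L^{p_a'}}.$$
Since $1/p_a$ is affine in $a$, H\"older's inequality gives
\begin{equation}\label{conv}
\|f\|_{E_a}\le\|f\|_{E_{a_0}}^{1-\theta}\|f\|_{E_{a_1}}^{\theta}\quad\text{if } a=(1-\theta)a_0+\theta a_1,\quad 0\le\theta\le1.
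\end{equation}
For $f\in H^1$, the inequalities of Sobolev and Hardy state that $\|f\|_{E_0}\lesssim\|\nabla f\|_{L^2}$ and $\|f\|_{E_1}\lesssim\|\nabla f\|_{L^2}$. Hence
\begin{equation}\label{emb}
H^1\hookrightarrow E_a\quad\text{and}\quad E_a'\hookrightarrow H^{-1}\qquad(0\le a\le1).
\end{equation}
In particular, the time integrals below are defined in $H^{-1}$.

\subsection{Strichartz estimates}
Besides the fact that $e^{it\Delta}$ is a unitary group, we use only the dispersive estimate (\cite[Proposition 2.2.3]{C}), which in our notation reads
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^{p_c}}\lesssim|t|^{c-1}\|f\|_{L^{p_c'}}\qquad(-1/2\le c\le1).
\end{equation}

\begin{prop}\label{pr}
Let $n\ge3$ and $0<a,b\le1$. For all bounded intervals $J$ and $I=[0,T]$,
\begin{align}
\|e^{it\Delta}f\|_{L^2(\R;E_a)}&\lesssim\|f\|_{L^2},\label{s1}\\
\Big\|\int_Je^{-is\Delta}G(s)\,ds\Big\|_{L^2}&\lesssim\|G\|_{L^2(J;E_b')},\label{s2}\\
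\Big\|\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{L^2(I;E_a)}&\lesssim\|G\|_{L^2(I;E_b')}.\label{s3}
\end{align}
\end{prop}

\begin{proof}
By density we may take $G$ bounded and compactly supported away from $x=0$.
Write $L^2E_a$ for $L^2(\R;E_a)$, and set
$$\Gamma G(t)=\int_{-\infty}^te^{i(t-s)\Delta}G(s)\,ds.$$
Expanding the square, we have
\begin{equation}\label{tt}
\Big\|\int_\R e^{-is\Delta}G(s)\,ds\Big\|_{L^2}^2=2\operatorname{Re}\int_\R\langle\Gamma G(t),G(t)\rangle\,dt.
\end{equation}
It therefore suffices to bound $\Gamma:L^2E_b'\to L^2E_a$.
Indeed, this bound gives \eqref{s3} directly and \eqref{s2} through \eqref{tt}, and \eqref{s1} is dual to \eqref{s2}.

Let $\chi_j$, $j\in\mathbb Z$, be the indicator function of $\{2^j\le|x|<2^{j+1}\}$.
Let $N_{jk}(a,b)$ be the norm of $\chi_j\Gamma\chi_k:L^2E_b'\to L^2E_a$.

\smallskip
\emph{Step 1: $N_{jk}(a,b)\lesssim1$.}
Let $-1/2\le c\le\min\{a,b\}$. H\"older's inequality on an annulus gives
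$\|\chi_jf\|_{E_a}\lesssim2^{-jc}\|f\|_{L^{p_c}}$ and $\|\chi_kf\|_{L^{p_c'}}\lesssim2^{-kc}\|f\|_{E_b'}$.
So by \eqref{disp},
\begin{equation}\label{ker}
\|\chi_je^{it\Delta}\chi_kf\|_{E_a}\lesssim\frac1{|t|}\Big(\frac{|t|}{2^{j+k}}\Big)^{c}\|f\|_{E_b'}.
\end{equation}
Take $c=\min\{a,b\}>0$ for $|t|\le2^{j+k}$, and $c=-1/2$ otherwise.
The integral in $t$ of the resulting factor is finite and independent of $j,k$. Young's convolution inequality gives the claim.

\smallskip
\emph{Step 2: $N_{jk}(1,b)\lesssim2^{(k-j)/4}$.}
Fix $\tau>0$ and split the integral defining $\Gamma\chi_kG(t)$ at $s=t-\tau$.
By \eqref{tt} and the bound $N_{kk}(b,b)\lesssim1$, the near part satisfies
$$\Big\|\int_{t-\tau}^te^{i(t-s)\Delta}\chi_kG(s)\,ds\Big\|_{L^2}^2\lesssim\int_{t-\tau}^t\|G(s)\|_{E_b'}^2\,ds.$$
Integrating in $t$ and using $\|\chi_jf\|_{E_1}\le2^{-j}\|f\|_{L^2}$, we see that this part contributes $O(2^{-j}\tau^{1/2})$ to $N_{jk}(1,b)$.
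By \eqref{ker} with $c=-1/2$ and Young's inequality, the far part contributes $O(2^{(j+k)/2}\tau^{-1/2})$.
Both quantities equal $2^{(k-j)/4}$ when $\tau=2^{(3j+k)/2}$.

\smallskip
\emph{Step 3: summation.}
Apply \eqref{conv} with $a_0=a/2$, $a_1=1$ and $\theta=a/(2-a)\ge a/2$. For $j\ge k$, Steps 1 and 2 give
$$N_{jk}(a,b)\le N_{jk}(a/2,b)^{1-\theta}N_{jk}(1,b)^{\theta}\lesssim2^{-a(j-k)/8}.$$
The adjoint of $\Gamma$ is $R\Gamma R$, where $RG(t)=\overline{G(-t)}$, and so $N_{jk}(a,b)=N_{kj}(b,a)$.
Thus $N_{jk}(a,b)\lesssim2^{-\sigma|j-k|}$ for all $j,k$, with $\sigma=\min\{a,b\}/8$.
Since $p_b'\le2\le p_a$, Young's inequality on $\ell^2(\mathbb Z)$ now yields
\[
\|\Gamma G\|_{L^2E_a}^2\le\sum_j\|\chi_j\Gamma G\|_{L^2E_a}^2\lesssim\sum_k\|\chi_kG\|_{L^2E_b'}^2\le\|G\|_{L^2E_b'}^2.\qedhere
\]
\end{proof}

\subsection{Estimates for the nonlinear term}
From now on $n,\alpha,\beta$ are as in Theorem \ref{thm1}, and
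$$F(u)=|x|^{-\alpha}|u|^\beta u,\qquad E=E_{\alpha/2},\qquad p=p_{\alpha/2}.$$
For $\rho>0$ and $\psi\in C_c^\infty(\R^n\setminus\{0\})$ let
$B=\{u\in H^1:\|u-\psi\|_{L^{2^*}}\le\rho\}$.

\begin{lem}\label{le}
There are constants $C_1=C_1(n,\alpha)$ and $K=K(n,\alpha,\psi)$, with $K=0$ if $\psi=0$, such that for $u,v\in B$
\begin{align}
\|F(u)-F(v)\|_{E'}&\le C_1\rho^\beta\|u-v\|_E+K\|u-v\|_{L^2},\label{n1}\\
\|\nabla F(u)\|_{E'}&\le C_1\rho^\beta\|\nabla u\|_E+K\|\nabla u\|_{L^2}.\label{n2}
\end{align}
\end{lem}

\begin{proof}
Note that $1/p'-1/p=(2-\alpha)/n=\beta/2^*$.
Using $|u|^\beta\lesssim|u-\psi|^\beta+|\psi|^\beta$ and H\"older's inequality, we get for $u\in B$ and any $w$
\begin{equation}\label{hol}
\big\||x|^{-\alpha}|u|^\beta w\big\|_{E'}=\big\||u|^\beta|x|^{-\alpha/2}w\big\|_{L^{p'}}
\lesssim\rho^\beta\|w\|_E+K_0\|w\|_{L^2},
\end{equation}
where $K_0=\||x|^{-\alpha/2}|\psi|^\beta\|_{L^{2n/(2-\alpha)}}<\infty$.
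This proves \eqref{n1}, because $|F(u)-F(v)|\lesssim|x|^{-\alpha}(|u|^\beta+|v|^\beta)|u-v|$.

For \eqref{n2} we may assume $\nabla u\in E$. Put $g=|x|^{-\alpha}|u|^\beta|\nabla u|$.
By the chain rule (see the Appendix),
\begin{equation}\label{chain}
|\nabla F(u)|\lesssim g+|x|^{-\alpha-1}|u|^{\beta+1}.
\end{equation}
For almost every $x$ the function $s\mapsto u(sx)$ lies in $H^1(1,\infty)$, and so tends to $0$ at infinity.
Integrating the derivative of $|u(sx)|^{\beta+1}$ over $(1,\infty)$, we find
$$|x|^{-\alpha-1}|u(x)|^{\beta+1}\le(\beta+1)\int_1^\infty s^{\alpha}g(sx)\,ds.$$
Now $\|g(s\,\cdot)\|_{E'}=s^{-n/2-1}\|g\|_{E'}$, since $\alpha/2+n/p'=n/2+1$.
By Minkowski's inequality and $\alpha<n/2$,
$$\|\nabla F(u)\|_{E'}\lesssim\Big(1+\int_1^\infty s^{\alpha-n/2-1}\,ds\Big)\|g\|_{E'}\lesssim\|g\|_{E'}.$$
It remains to apply \eqref{hol} with $w=|\nabla u|$.
\end{proof}

\section{The well-posedness in $H^1$}\label{sec3}
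By \eqref{emb} and \eqref{n1} with $\psi=0$, the map $F:H^1\to E'\subset H^{-1}$ is Lipschitz on bounded sets.
Hence $u\in C(I;H^1)$, $I=[0,T]$, solves \eqref{INLS} if and only if $u=\Phi(u)$, where
$$\Phi(u)=u_L-i\lambda\int_0^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad u_L=e^{it\Delta}u_0.$$
Let $S=L^\infty(I;L^2)\cap L^2(I;E)$, normed by the sum of the two norms.
By \eqref{emb}, $L^\infty(I;H^1)\subset S$.
Proposition \ref{pr} provides $C_0\ge1$, independent of $T$, such that for scalar or $\mathbb C^n$-valued $f$ and $G$
\begin{equation}\label{lin}
\Big\|e^{it\Delta}f+\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_S\le C_0\|f\|_{L^2}+C_0\|G\|_{L^2(I;E')}.
\end{equation}
By \eqref{s2}, the function on the left belongs to $C(I;L^2)$.

Fix $\rho$ by $C_0C_1\rho^\beta=1/4$.
Then fix $\varepsilon>0$ so that $\|f\|_{L^{2^*}}\le\rho/2$ whenever $f\in H^1$ and $\|\nabla f\|_{L^2}\le\varepsilon$.
Both numbers depend only on $n$ and $\alpha$.

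\subsubsection*{Proof of Theorem \ref{thm1}}
Choose $\psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\|u_0-\psi\|_{L^{2^*}}<\rho/2$, and let $B$ and $K$ be as in Lemma \ref{le}.
If $C_0KT^{1/2}\le1/2$ and $u,v\in L^\infty(I;H^1)$ take values in $B$, then \eqref{lin} and \eqref{n1} give
\begin{equation}\label{contr}
\|\Phi(u)-\Phi(v)\|_S\le\tfrac14\|u-v\|_{L^2(I;E)}+\tfrac12\|u-v\|_{L^\infty(I;L^2)}\le\tfrac12\|u-v\|_S.
\end{equation}

\emph{Uniqueness.}
Two solutions that are continuous in $H^1$ and start from $u_0$ remain in $B$ for a short time.
By \eqref{contr} they coincide for a short time.
The same argument applies from any time at which they agree, so by continuity they coincide on their whole common interval.

\emph{Existence.}
We have $u_L\in C(\R;H^1)$, and $\nabla u_L\in L^2(\R;E)$ by \eqref{s1}. So for small $T>0$
\begin{equation}\label{T}
\begin{gathered}
\sup_{t\in I}\|u_L(t)-\psi\|_{L^{2^*}}\le\rho/2,\qquad\|\nabla u_L\|_{L^2(I;E)}\le\varepsilon,\\
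C_0KT^{1/2}\big(\|\nabla u_0\|_{L^2}+\varepsilon\big)\le\varepsilon/2.
\end{gathered}
\end{equation}
The set
$$X=\{u\in S:\|\nabla(u-u_L)\|_S\le\varepsilon\}$$
contains $u_L$ and is closed in $S$ (see the Appendix).
Every $u\in X$ lies in $L^\infty(I;H^1)$, and $u(t)\in B$ for almost every $t$ by \eqref{T} and the choice of $\varepsilon$.
Thus $F(u)\in L^2(I;E')$ and $\Phi(u)\in S$. Moreover, by \eqref{lin}, \eqref{n2} and \eqref{T},
\begin{equation}\label{self}
\begin{aligned}
\|\nabla(\Phi(u)-u_L)\|_S&\le C_0\|\nabla F(u)\|_{L^2(I;E')}\\
&\le\tfrac14\|\nabla u\|_{L^2(I;E)}+C_0KT^{1/2}\|\nabla u\|_{L^\infty(I;L^2)}
\le\tfrac14\cdot2\varepsilon+\tfrac12\varepsilon=\varepsilon.
\end{aligned}
\end{equation}
So $\Phi$ maps $X$ into itself. It is a contraction by \eqref{contr}, since \eqref{T} implies $C_0KT^{1/2}\le1/2$.
Its fixed point $u$ satisfies $F(u),\nabla F(u)\in L^2(I;E')$. By Proposition \ref{pr},
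$$u,\nabla u\in C(I;L^2)\cap L^2(I;E_a)\quad\text{for every }0<a\le1.$$

\emph{The weighted norms.}
Given $(q,r,\gamma)$ as in \eqref{ad}, put $\theta=2/q\in(\gamma,1]$ and $a=\gamma/\theta\in(0,1)$.
Then $1/r=\theta/p_a+(1-\theta)/2$, and H\"older's inequality gives
\begin{equation}\label{wt}
\big\||x|^{-\gamma}w\big\|_{L^q(I;L^r)}\le\|w\|_{L^2(I;E_a)}^{\theta}\|w\|_{L^\infty(I;L^2)}^{1-\theta}.
\end{equation}
Taking $w=u$ and $w=\nabla u$ finishes the proof.\qed

\subsubsection*{Proof of Theorem \ref{thm2}}
Suppose that $\|\nabla u_0\|_{L^2}\le\varepsilon/C_0$, and take $\psi=0$, so that $K=0$.
Then \eqref{T} holds for every $T$. By uniqueness, the resulting solutions define one global solution $u$.
On each $I=[0,T]$, \eqref{n1} with $v=0$ and \eqref{lin} give
$$C_0\|F(u)\|_{L^2(I;E')}\le\tfrac14\|u\|_S,\qquad\|u\|_S\le C_0\|u_0\|_{L^2}+\tfrac14\|u\|_S.$$
Together with \eqref{self}, this shows that $F(u),\nabla F(u)\in L^2([0,\infty);E')$.
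Proposition \ref{pr} and \eqref{wt} now bound the weighted norms uniformly in $T$.
Finally, by \eqref{s2},
$$\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^2([t_1,t_2];E')}+\|\nabla F(u)\|_{L^2([t_1,t_2];E')},$$
and the right side tends to $0$ as $t_1,t_2\to\infty$.
The limit $\phi$ of $e^{-it\Delta}u(t)$ in $H^1$ has the required property.\qed

\section{Appendix}
We first justify the chain rule in \eqref{chain}.
A locally integrable function lies in $W^{1,1}_{\rm loc}$ if and only if it has a representative that is locally absolutely continuous on almost every line parallel to an axis and whose classical partial derivatives are locally integrable; these are then its weak derivatives (\cite[Theorem 2.1.4]{Z}).
The absolute continuity passes from $u$ to $F(u)$, because $z\mapsto|z|^\beta z$ is $C^1$ and almost every line misses the origin.
The classical gradient of $F(u)$ satisfies \eqref{chain}, and the proof of Lemma \ref{le} places both it and $F(u)$ in $E'\subset L^1_{\rm loc}$.
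Hence it is the weak gradient.

Next, $X$ is closed in $S$.
By duality, each of $\|\nabla w\|_{L^\infty(I;L^2)}$ and $\|\nabla w\|_{L^2(I;E)}$ is a supremum of $|\iint w\operatorname{div}\varphi\,dx\,dt|$ over a family of test vector fields $\varphi$.
Each of these integrals is continuous in $w\in S$, so $w\mapsto\|\nabla w\|_S$ is lower semicontinuous on $S$.

\begin{thebibliography}{99}

\bibitem{AT} L. Aloui and S. Tayachi, \textit{Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 41 (2021), 5409--5437.

\bibitem{AK} J. An and J. Kim, \textit{A note on the $H^s$-critical inhomogeneous nonlinear Schr\"odinger equation}, Z. Anal. Anwend. 42 (2023), doi:10.4171/ZAA/1745.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \textit{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.

\bibitem{CCF} L. Campos, S. Correia and L. G. Farah, \textit{Sharp well-posedness and ill-posedness results for the inhomogeneous NLS equation}, arXiv:2210.07060.

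\bibitem{C} T. Cazenave, \textit{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, \textit{Some remarks on the nonlinear Schr\"odinger equation in the critical case}, Lecture Notes in Math. 1394, Springer, Berlin, 1989, 18--29.

\bibitem{CHL} Y. Cho, S. Hong and K. Lee, \textit{On the global well-posedness of focusing energy-critical inhomogeneous NLS}, J. Evol. Equ. 20 (2020), 1349--1380.

\bibitem{CK} M. Christ and A. Kiselev, \textit{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{GS} F. Genoud and C. A. Stuart, \textit{Schr\"odinger equations with a spatially decaying nonlinearity: existence and stability of standing waves}, Discrete Contin. Dyn. Syst. 21 (2008), 137--186.

\bibitem{GU} C. M. Guzm\'an, \textit{On well posedness for the inhomogeneous nonlinear Schr\"odinger equation}, Nonlinear Anal. Real World Appl. 37 (2017), 249--286.

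\bibitem{GM} C. M. Guzm\'an and J. Murphy, \textit{Scattering for the non-radial energy-critical inhomogeneous NLS}, arXiv:2101.04813.

\bibitem{H} S. Hadama, \textit{An alternative proof of the Keel--Tao endpoint Strichartz estimates}, arXiv:2610.40434.

\bibitem{I} K. Inada, \textit{Local well-posedness for generalized inhomogeneous nonlinear Schr\"odinger equations}, arXiv:2611.27619.

\bibitem{JAK} R. Jang, J. An and J. Kim, \textit{The Cauchy problem for the energy-critical inhomogeneous nonlinear Schr\"odinger equation with inverse-square potential}, arXiv:2107.09826.

\bibitem{K} T. Kato, \textit{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KY} T. Kato and K. Yajima, \textit{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

\bibitem{KT} M. Keel and T. Tao, \textit{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

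\bibitem{KLS} J. Kim, Y. Lee and I. Seo, \textit{On well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in the critical case}, J. Differential Equations 280 (2021), 179--202.

\bibitem{L} Y. Lee, \textit{The 3D energy-critical inhomogeneous nonlinear Schr\"odinger equation with strong singularity}, arXiv:2501.02697.

\bibitem{LS} Y. Lee and I. Seo, \textit{The Cauchy problem for the energy-critical inhomogeneous nonlinear Schr\"odinger equation}, arXiv:1911.01112.

\bibitem{O} R. O'Neil, \textit{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{Z} W. P. Ziemer, \textit{Weakly differentiable functions}, Graduate Texts in Mathematics 120, Springer, New York, 1989.

\end{thebibliography}
\end{document}
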